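\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage{amssymb, mathrsfs}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\op}{\operatorname}
\newcommand{\Tr}{\op{Tr}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[The Fefferman--Phong Principle for Schr\"odinger Systems]{The Fefferman--Phong Principle and Eigenvalues of Schr\"odinger Systems with Non-Abelian Gauge Fields}
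\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the Fefferman--Phong principle for matrix Schr\"odinger operators $\sum(D_j-A_j)^2+V$ with Hermitian polynomial coefficients and $V\geq 0$, in every dimension and for matrices of every size. Up to a bounded dilation of $\lambda$, the number of eigenvalues below $\lambda$ is the number of distorted unit cubes that can be packed into the set where the lowest eigenvalue of the symbol is below $\lambda$. No commutativity or non-degeneracy is assumed, and the constants do not depend on the size of the coefficients. As a consequence, we characterize discreteness of the spectrum and extend Dall'Ara's criterion for real $2\times 2$ potentials to all non-negative polynomial matrix potentials. We also find the optimal range of energies in which the principle holds for semiclassical systems with $C^k$ coefficients.
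\end{abstract}
\maketitle

\section{Introduction}
Weyl's law and the Cwikel--Lieb--Rozenblum inequality compare the number $N(\lambda)$ of eigenvalues below $\lambda$ of a Schr\"odinger operator with the volume of the region of phase space where its symbol is below $\lambda$. This volume can be far too large. For $-\Delta+x_1^2x_2^2$ it is infinite, although the spectrum is discrete~\cite{Si83}. Fefferman and Phong~\cite{Fe83, FP80, FP81} proposed to count instead the disjoint images of the unit cube, under suitable canonical transformations, that fit into this region. This is the Fefferman--Phong principle, also called the SAK principle. They proved it for classes of non-negative scalar symbols of order two. The model case is $-\Delta+V$, where $V\geq 0$ is a polynomial of degree $\leq d$ on $\R^n$. There the principle amounts to
\begin{equation}\label{eq:Intro.FP}
 M(\lambda/C)\leq N(\lambda)\leq M(C\lambda),\qquad \lambda>0,
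\end{equation}
where $M(\lambda)$ is the largest number of disjoint cubes of side $\lambda^{-1/2}$ on which $V\leq\lambda$, and $C$ depends only on $n$ and $d$.

Scalar magnetic fields are also well understood, through the work of Helffer--Nourrigat~\cite{HN85}, Helffer--Mohamed~\cite{HM88}, Mohamed--Nourrigat~\cite{MN91} and Shen~\cite{Sh96}. For polynomial coefficients one can use either the reverse H\"older property of polynomials, or the fact that the covariant derivatives generate a nilpotent Lie algebra.

Much less is known for systems. The Fefferman--Phong lower bound fails for matrix symbols, as shown by Brummelhuis~\cite{Br90} and Parmeggiani~\cite{Pa04}. Dall'Ara~\cite{Da15} and Davey--Isralowitz~\cite{DI} carried parts of the scalar theory over to $-\Delta+V$ when $V$ belongs to suitable classes of matrix weights. For polynomial potentials, Dall'Ara~\cite{Da15} proved that if $V\geq0$ is a \emph{real $2\times2$} matrix, then $-\Delta+V$ has discrete spectrum if and only if $-\Delta+\lambda_{\min}(V)$ does. To our knowledge, this qualitative question has remained open for larger or complex matrices, and no analogue of~\eqref{eq:Intro.FP} was available for general polynomial systems. There are two obstacles. The lowest eigenvector of $V$ may rotate quickly, and following it costs kinetic energy. Moreover, for a non-abelian gauge field the iterated commutators of the covariant derivatives need not terminate, and the curvature may be very large while having a kernel.

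In this article we establish the Fefferman--Phong principle for all operators
\begin{equation*}
 H=\sum_{j=1}^n\big(D_j-A_j(x)\big)^2+V(x)\quad\text{on } L_2(\R^n;\C^r),\qquad D_j=-i\partial_j,
\end{equation*}
where $A_1,\ldots,A_n$ and $V\geq0$ are Hermitian $r\times r$ matrices with polynomial entries of degree $\leq d$. More generally, the entries may be semi-algebraic. Denote the lowest eigenvalue of the symbol by
\begin{equation*}
 \sigma(x,\xi)=\lambda_{\min}\Big(\sum_j\big(\xi_j-A_j(x)\big)^2+V(x)\Big).
\end{equation*}
A \emph{testing box} is a set of the form
\begin{equation}\label{eq:Intro.box}
 \sB(Q,S)=\Big\{(x,\xi);\ x\in Q,\ \max_j|\xi_j-\partial_jS(x)|<\frac1{2\ell}\Big\},
\end{equation}
where $Q$ is a cube of side $\ell$ and $S$ is a smooth real function on $Q$. It is the image of the unit cube of $\R^{2n}$ under a canonical transformation. Let $P(\lambda)$ be the supremum of the number of disjoint testing boxes in $\{\sigma\leq\lambda\}$. Our main result (Theorem~\ref{thm:main}) is the estimate
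\begin{equation}\label{eq:Intro.main}
 P(\lambda/C)\leq N(\lambda)\leq P(C\lambda),\qquad\lambda>0,
\end{equation}
with a constant $C$ that depends only on $n$, $r$ and $d$.

The packing number can be computed. Choosing one eigenvalue $\alpha_j(x)$ of each matrix $A_j(x)$ gives a scalar vector potential $\alpha=(\alpha_1,\ldots,\alpha_n)$. Taking the minimum over the $r^n$ choices, we set
\begin{equation}\label{eq:Intro.W}
 W(x)=\min_\alpha\big\{\sigma\big(x,\alpha(x)\big)+|d\alpha(x)|\big\}.
\end{equation}
We show that~\eqref{eq:Intro.FP} holds for $H$, with $M(\lambda)$ counting the cubes on which $W\leq\lambda$ (Theorem~\ref{thm:main}). This gives a necessary and sufficient condition for discreteness of the spectrum, and shows that in the discrete case $N(\lambda)$ has exact order $\lambda^a(\log\lambda)^b$ (Corollary~\ref{cor:growth}). For $A=0$ we get $W=\lambda_{\min}(V)$. Hence Dall'Ara's criterion holds for Hermitian matrices of every size, and in fact all the eigenvalues of $-\Delta+V$ and $-\Delta+\lambda_{\min}(V)$ are comparable (Corollary~\ref{cor:scalar}).

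As~\eqref{eq:Intro.main} is uniform in the coefficients, it also applies to semiclassical operators $\sum(hD_j-A_j)^2+V$ whose coefficients have bounded derivatives of order $k$. For them the principle holds in the range $\lambda\geq h^{2k/(k+2)}$ (Theorem~\ref{thm:smooth}). This range is optimal, already for real $2\times2$ potentials (Proposition~\ref{prop:sharp}).

The main step is to produce a testing box from a function of small energy (Theorem~\ref{thm:local}). We do this by induction on $r$. A pointwise minimax argument supplies either a multiplier for a positive commutator estimate, or a projection that almost commutes with all the $A_j$. In the second case the system splits. If it does not split, then a function of small energy is equidistributed among the directions of $\C^r$, and this forces a bound on the whole curvature matrix. All these pointwise choices can be made semi-algebraically, and so they vary slowly on most small cubes.

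Several ingredients are classical. The commutator estimate for the curvature is the one used for scalar magnetic fields~\cite{HM88}. Lemma~\ref{lem:regular} is a statement of a type familiar from Yomdin's theory (see~\cite{YC04}). Splitting off eigenspaces by induction on the rank is reminiscent of the reduction of singular systems of ordinary differential equations~\cite{Wa65}. We stress that we do not prove the Fefferman--Phong principle for arbitrary symbols. Our operators have scalar principal part and non-negative potential. We also make no attempt to compute the constants.

Section~\ref{sec:sa} collects the facts we need about semi-algebraic maps. In Section~\ref{sec:symbols} we relate $\sigma$, $W$ and the energy on a single cube. The eigenvalue estimates are derived in Section~\ref{sec:estimates} from Theorem~\ref{thm:local}, which is then proved in Section~\ref{sec:proof}. The applications are given in Section~\ref{sec:applications}.

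\subsection*{Notation}
Cubes are open and have sides parallel to the axes. We write $|\cdot|$ for the Euclidean norm of vectors and for the Hilbert--Schmidt norm of matrices and of tuples of matrices. The traceless part of a matrix $X$ is $X^\circ$. Constants are denoted by $C$, $c$, etc. Their values may vary, and they are always allowed to depend on $n$ and $r$.

\section{Semi-Algebraic Maps}\label{sec:sa}
This section recalls some real algebraic geometry and derives the regularity lemma used in the rest of the article. General references are~\cite{BCR98, vdD98, YC04}.

\subsection{Complexity}
A set $E\subset\R^p$ is \emph{semi-algebraic of complexity $\leq\kappa$} if $p\leq\kappa$ and $E$ is a Boolean combination of at most $\kappa$ sets $\{P_i>0\}$, where the $P_i$ are real polynomials of degree $\leq\kappa$. The complexity of a map is that of its graph. Complex matrices are regarded as real vectors. There is no restriction on the size of the coefficients of the $P_i$, so complexity is unchanged by invertible affine changes of variables.

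We use the following standard facts. In each of them ``bounded'' means bounded in terms of the complexity of the data.
\begin{enumerate}
\item[(S1)] Sets and maps obtained from semi-algebraic ones by a fixed first-order formula are semi-algebraic of bounded complexity (Tarski--Seidenberg). This applies to minima, ordered eigenvalues, spectral projections and partial derivatives. We set a partial derivative equal to $0$ where it does not exist.
\item[(S2)] If $E\subset Q\times\R^p$ is semi-algebraic with non-empty fibers $E_x$, then there is a semi-algebraic map $f$ of bounded complexity such that $f(x)\in E_x$ for all $x\in Q$.
\item[(S3)] A semi-algebraic set with empty interior lies in the zero set of a non-zero polynomial of bounded degree. This applies to the boundary of a semi-algebraic set, and to the set of points near which a semi-algebraic map is not $C^1$.
\item[(S4)] If a cube of $\R^n$ is divided into $m^n$ equal cubes, then the zero set of a non-zero polynomial of degree $\leq d$ meets at most $C_{d}m^{n-1}$ of them (see~\cite{Wo93}).
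\end{enumerate}

\subsection{Regular maps}
\begin{definition}
A map $f$ is \emph{regular} on a cube $Q$ if it is $C^1$ on $Q$ and
\begin{equation*}
 |\nabla f(x)|\leq\frac{|f(x)|}{2\op{diam}Q}\qquad\forall x\in Q.
\end{equation*}
\end{definition}

A regular map is regular on every subcube. By Gr\"onwall's inequality it satisfies
\begin{equation}\label{eq:harnack}
 \sup_Q|f|\leq2\inf_Q|f|.
\end{equation}
In particular, a regular real function has constant sign. A regular integer-valued function is constant.

\begin{lemma}\label{lem:regular}
Let $f$ be a semi-algebraic map of complexity $\leq\kappa$ on a cube $Q$. If $Q$ is divided into $m^n$ equal cubes, then $f$ is regular on all but at most $C_\kappa m^{n-1}$ of them.
\end{lemma}
\begin{proof}
A map is regular if all its components are. We may thus assume that $f$ is real-valued and $Q=(0,1)^n$. We first show that any semi-algebraic $g:(0,1)\to\R$ of complexity $\leq\kappa$ satisfies
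\begin{equation}\label{eq:1D}
 \op{meas}\{|g'|>t|g|\}\leq C_\kappa t^{-1},\qquad t>0.
\end{equation}

By (S3) the graph of $g$ over $\{g\neq0\}$ lies in the zero set of a non-zero polynomial $R(x,y)$ of bounded degree. We take $R$ square-free and not divisible by $y$. If $R$ does not involve $y$, then $g=0$ off a finite set and~\eqref{eq:1D} is clear. Otherwise, regard $R$ as a polynomial in $y$. Let $Z\subset\C$ consist of the zeros of its leading coefficient, of its constant coefficient and of its discriminant, together with the discontinuities of $g$ and the boundary points of $\{g=0\}$. The cardinality of $Z$ is bounded.

Let $x_0\in(0,1)$ be at distance $\rho>0$ from $Z$. If $g(x_0)=0$, then $g$ vanishes near $x_0$. If not, then $g$ agrees near $x_0$ with a root $y(z)$ of $R(z,\cdot)$ which is holomorphic, simple and non-zero on the disk $|z-x_0|<\rho$. Unless it is constant, $y(z)$ takes each value at most $\deg R$ times. Hence the range of $\log y$ contains no disk of radius larger than $\pi(\deg R+1)$. Bloch's theorem then gives $|g'(x_0)|\leq C_\kappa\rho^{-1}|g(x_0)|$, and~\eqref{eq:1D} follows.

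Now let $Z_0$ be the set of points near which $f$ is not $C^1$. Put $t=m/(2\sqrt n)$ and $E=\{x\in Q\setminus Z_0;\ |\nabla f|>t|f|\}$. Applying~\eqref{eq:1D} on lines parallel to the axes gives $\op{meas}E\leq C_\kappa/m$. Thus at most $C_\kappa m^{n-1}$ of the small cubes lie inside $E$. By (S3) and (S4), at most $C_\kappa m^{n-1}$ of them meet $Z_0\cup\partial E$. The remaining cubes are disjoint from $Z_0\cup E$, and so $f$ is regular on them.
\end{proof}

In particular, a bounded number of maps of bounded complexity on a unit cube are simultaneously regular on some subcube whose side is bounded from below.

\section{Schr\"odinger Systems and their Symbols}\label{sec:symbols}
In this section we fix the setting and prove three lemmas about a single cube.

\subsection{The energy}
By a \emph{pair} $(A,V)$ on a cube, or on $\R^n$, we mean measurable Hermitian $r\times r$ matrix functions $A=(A_1,\ldots,A_n)$ and $V\geq0$ that are bounded on bounded sets. Set $L_j=D_j-A_j$. The energy on a cube $Q$ is
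\begin{equation*}
 \sE_Q(u)=\int_Q\Big(\sum_j|L_ju|^2+\ip{Vu}{u}\Big)dx,\qquad u\in H^1(Q;\C^r).
\end{equation*}
For a pair on $\R^n$, let $H$ be the operator associated with the closure of the corresponding form on $C_c^\infty(\R^n;\C^r)$. We denote by $N(\lambda)$, or $N(\lambda;H)$, the rank of the spectral projection of $H$ on $[0,\lambda]$. It may be infinite. As the $A_j$ are Hermitian, almost everywhere we have
\begin{equation}\label{eq:diamagnetic}
 \big|\partial_j|u|\big|\leq|L_ju|,\qquad\big|\partial_j\ip{u}{v}\big|\leq|L_ju||v|+|u||L_jv|.
\end{equation}

\begin{lemma}\label{lem:Neumann}
There is $\epsilon=\epsilon(n,r)\in(0,1]$ such that, for every pair on a unit cube $Q$, any subspace of $H^1(Q;\C^r)$ on which $\sE_Q(u)\leq\epsilon^2\|u\|^2$ has dimension $\leq r$.
\end{lemma}
\begin{proof}
Suppose that the subspace contains $L_2$-orthonormal functions $u_0,\ldots,u_r$. Let $G(x)$ be the Gram matrix of the vectors $u_0(x),\ldots,u_r(x)$ of $\C^r$. We have $\int_QG=I$, and so~\eqref{eq:diamagnetic} and the $L_1$ Poincar\'e inequality give $\int_Q|G-I|\leq C\epsilon$. On the other hand, $G(x)$ is singular, and hence $|G(x)-I|\geq1$ almost everywhere. This is impossible if $C\epsilon<1$.
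\end{proof}

\subsection{The functions $\sigma$ and $W$}
The lowest eigenvalue of the symbol is
\begin{equation}\label{eq:sigma}
 \sigma(x,\xi)=\min_{|w|=1}\Big\{\sum_j\big|(\xi_j-A_j(x))w\big|^2+\ip{V(x)w}{w}\Big\}.
\end{equation}
Let $\alpha_{j,1}(x)\leq\cdots\leq\alpha_{j,r}(x)$ be the eigenvalues of $A_j(x)$. It follows from~\eqref{eq:sigma} that
\begin{gather}
 \big|\sigma(x,\xi)^{\frac12}-\sigma(x,\eta)^{\frac12}\big|\leq|\xi-\eta|,\label{eq:Lip}\\
 \min_k|\xi_j-\alpha_{j,k}(x)|\leq\sigma(x,\xi)^{\frac12},\qquad j=1,\ldots,n.\label{eq:near}
\end{gather}
A \emph{sheet} is any of the $r^n$ maps $\alpha=(\alpha_{1,k_1},\ldots,\alpha_{n,k_n})$. We put $|d\alpha|=\max_{i,j}|\partial_i\alpha_j-\partial_j\alpha_i|$, where $\alpha_j=\alpha_{j,k_j}$. For a semi-algebraic pair we define $W$ by~\eqref{eq:Intro.W}, the minimum being taken over all sheets. By (S1) it is semi-algebraic of bounded complexity.

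All these objects behave well under scaling. The change of variables $x=x_0+\ell y$ replaces $(A,V)$ by $(\ell A,\ell^2V)$. It multiplies Rayleigh quotients, the function $W$, and the function $\sigma(x,\nabla S(x))$ by $\ell^2$, and it preserves complexity. We therefore state local results on unit cubes only.

\begin{lemma}\label{lem:graph-W}
Let $(A,V)$ be a semi-algebraic pair of complexity $\leq\kappa$ on a unit cube $Q$. Assume that $\sigma(x,\nabla S(x))\leq\Lambda$ on $Q$ for some smooth real function $S$. Then $W\leq C$ on a subcube of side $1/C$, where $C=C_{\kappa,\Lambda}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:regular} there is a subcube $Q'$ of side $\geq1/C_\kappa$ on which each of the real functions
\begin{equation*}
 \alpha_{j,k},\qquad\alpha_{j,k}-\alpha_{j,l},\qquad\partial_i\alpha_{j,k}-\partial_j\alpha_{i,l}
\end{equation*}
is regular. Fix $x_0\in Q'$. By~\eqref{eq:near}, for each $j$ there is $k_j$ such that $|\partial_jS-\alpha_{j,k_j}|\leq\sqrt\Lambda$ at $x_0$. Let $\alpha$ be the corresponding sheet.

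We claim that $|\nabla S-\alpha|\leq C\sqrt\Lambda$ on all of $Q'$. Fix $j$ and put $d_l=|\alpha_{j,l}(x_0)-\alpha_j(x_0)|$. By~\eqref{eq:near} and~\eqref{eq:harnack}, the continuous function $|\partial_jS-\alpha_j|$ takes its values on $Q'$ in the union of the $r$ intervals
\begin{equation*}
 [a_l,b_l]=\big[\tfrac12d_l-\sqrt\Lambda,\ 2d_l+\sqrt\Lambda\big],\qquad b_l=4a_l+5\sqrt\Lambda.
\end{equation*}
Its range is connected and contains a number $\leq\sqrt\Lambda$. It is therefore covered by a chain of at most $r$ overlapping intervals of this form, and so it is bounded by $9^r\sqrt\Lambda$. This proves the claim. By~\eqref{eq:Lip} we get $\sigma(x,\alpha(x))\leq C\Lambda$ on $Q'$.

Let $\beta=\partial_i\alpha_j-\partial_j\alpha_i$, and let $\chi\geq0$ be a standard bump function on $Q'$. We have
\begin{equation*}
 \Big|\int\chi\beta\Big|=\Big|\int(\alpha_i-\partial_iS)\partial_j\chi-(\alpha_j-\partial_jS)\partial_i\chi\Big|\leq C_{\kappa,\Lambda}.
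\end{equation*}
As $\beta$ has constant sign and satisfies~\eqref{eq:harnack}, it is bounded by $C_{\kappa,\Lambda}$ on $Q'$. Hence so is $W$.
\end{proof}

We shall use the Poincar\'e lemma in the following form. Let $\alpha$ be a real $C^1$ vector field on a cube $Q$ of side $\ell$ with center $x_0$, and assume that $|d\alpha|\leq b$. Then there is a real polynomial $S$ such that
\begin{equation}\label{eq:Poincare}
 |\nabla S-\alpha|\leq C\ell b+1\quad\text{on the concentric cube of side }\ell/2.
\end{equation}
Indeed, $S_0(x)=\int_0^1\alpha(x_0+t(x-x_0))\cdot(x-x_0)\,dt$ satisfies $|\nabla S_0-\alpha|\leq C\ell b$, and we approximate $S_0$ in $C^1$ on the smaller cube.

\begin{lemma}\label{lem:W-test}
Let $(A,V)$ be a semi-algebraic pair of complexity $\leq\kappa$ on a unit cube $Q$. If $W\leq\Lambda$ on $Q$, then there is a non-zero $u\in C^1_c(Q;\C^r)$ such that $\sE_Q(u)\leq C_{\kappa,\Lambda}\|u\|^2$.
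\end{lemma}
\begin{proof}
By (S2) we can choose semi-algebraically, for each $x$, the indices of a sheet attaining the minimum in~\eqref{eq:Intro.W}, and a unit vector $w(x)$ attaining the minimum in~\eqref{eq:sigma} on that sheet. Take a subcube $Q'$ of side $\geq1/C_\kappa$ on which these indices, the map $w$ and all the $\alpha_{j,k}$ are regular. On $Q'$ the chosen sheet $\alpha$ does not depend on $x$ and is $C^1$, and we have $|d\alpha|\leq\Lambda$ and $|\nabla w|\leq C_\kappa$.

Let $S$ be given by~\eqref{eq:Poincare}, and let $\chi$ be a standard bump function on the half-cube of $Q'$. Set $u=\chi e^{iS}w$. Then
\begin{equation*}
 e^{-iS}L_ju=D_j(\chi w)+\chi(\partial_jS-\alpha_j)w+\chi(\alpha_j-A_j)w.
\end{equation*}
All three terms are bounded by $C_{\kappa,\Lambda}$, and $\ip{Vw}{w}\leq\Lambda$. As $\|u\|=\|\chi\|\geq1/C_\kappa$, the lemma follows.
\end{proof}

\section{Eigenvalue Estimates}\label{sec:estimates}
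We now turn to the two-sided bounds on $N(\lambda)$. Lemmas~\ref{lem:graph-W} and~\ref{lem:W-test} lead from a graph $\xi=\nabla S(x)$ on which $\sigma$ is bounded to a function of bounded energy. The next result is the converse. Its proof occupies Section~\ref{sec:proof}.

\begin{theorem}\label{thm:local}
Let $(A,V)$ be a semi-algebraic pair of complexity $\leq\kappa$ on a unit cube $Q$. Assume that $\sE_Q(u)\leq\Lambda\|u\|^2$ for some non-zero $u\in H^1(Q;\C^r)$. Then there are a subcube $Q'$ of side $1/C$ and a smooth real function $S$ such that
\begin{equation*}
 \sigma\big(x,\nabla S(x)\big)\leq C\qquad\forall x\in Q',
\end{equation*}
where $C$ depends only on $n$, $r$, $\kappa$ and $\Lambda$.
\end{theorem}

For a semi-algebraic pair on $\R^n$, let $M(\lambda)$ be the supremum of the number of disjoint cubes of side $\lambda^{-1/2}$ on which $W\leq\lambda$. Recall that $P(\lambda)$ is the supremum of the number of disjoint testing boxes~\eqref{eq:Intro.box} contained in $\{\sigma\leq\lambda\}$.

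\begin{theorem}[Fefferman--Phong Principle for Schr\"odinger Systems]\label{thm:main}
Let $(A,V)$ be a semi-algebraic pair of complexity $\leq\kappa$ on $\R^n$. There is a constant $C$, depending only on $n$, $r$ and $\kappa$, such that, for all $\lambda>0$,
\begin{gather}
 P(\lambda/C)\leq N(\lambda)\leq P(C\lambda),\label{eq:main-P}\\
 M(\lambda/C)\leq N(\lambda)\leq M(C\lambda).\label{eq:main-M}
\end{gather}
In particular, for polynomial coefficients of degree $\leq d$ the constant depends only on $n$, $r$ and $d$.
\end{theorem}
\begin{proof}
We begin with the upper bounds. Tile $\R^n$ by cubes of side $\epsilon\lambda^{-1/2}$, with $\epsilon$ as in Lemma~\ref{lem:Neumann}. Call such a cube $Q$ \emph{low} if $\sE_Q(u)\leq\lambda\|u\|^2$ for some non-zero $u\in H^1(Q;\C^r)$. Let $n_0\leq\infty$ be the number of low cubes. By Neumann bracketing and Lemma~\ref{lem:Neumann},
\begin{equation*}
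 N(\lambda)\leq rn_0.
\end{equation*}
By Theorem~\ref{thm:local} and scaling, each low cube contains a cube $Q'$ of side $(C_1\lambda)^{-1/2}$ on which $\sigma(x,\nabla S)\leq C_1\lambda$ for some $S$. Divide $Q'$ into $r^n$ equal cubes $Q''$. The boxes $\sB(Q'',S)$ are disjoint, and by~\eqref{eq:Lip} they lie in $\{\sigma\leq C\lambda\}$. Hence $P(C\lambda)\geq rn_0\geq N(\lambda)$. By Lemma~\ref{lem:graph-W}, each $Q'$ also contains a cube of side $(C_2\lambda)^{-1/2}$ on which $W\leq C_2\lambda$. Dividing it into $r^n$ equal cubes gives $M(r^2C_2\lambda)\geq N(\lambda)$.

We pass to the lower bounds. By Lemma~\ref{lem:W-test}, each cube of side $\lambda^{-1/2}$ on which $W\leq\lambda$ supports a test function with Rayleigh quotient $\leq C\lambda$. The min-max principle then gives $M(\lambda)\leq N(C\lambda)$.

Finally, consider $p<\infty$ disjoint testing boxes $\sB(Q_i,S_i)$ in $\{\sigma\leq\lambda\}$. By~\eqref{eq:near},
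\begin{equation}\label{eq:fiber}
 \op{meas}\{\xi;\ \sigma(x,\xi)\leq\lambda\}\leq(2r\sqrt\lambda)^n\qquad\forall x\in\R^n.
\end{equation}
Therefore each $Q_i$ has side $\geq(2r\sqrt\lambda)^{-1}$. Tile $\R^n$ by cubes of side $\ell_0=(8r\sqrt\lambda)^{-1}$, and mark those that are contained in some $Q_i$. Let $n_1$ be the number of marked cubes. They cover at least the fraction $2^{-n}$ of each $Q_i$. As the boxes are disjoint and have volume $1$, we deduce from~\eqref{eq:fiber} that
\begin{equation*}
 2^{-n}p\leq n_1\ell_0^n(2r\sqrt\lambda)^n=4^{-n}n_1.
\end{equation*}
On each marked cube we have $\sigma(x,\nabla S_i)\leq\lambda$ for some $i$. By Lemmas~\ref{lem:graph-W} and~\ref{lem:W-test}, this cube supports a test function with Rayleigh quotient $\leq C\lambda$. Thus $p\leq n_1\leq N(C\lambda)$, which gives $P(\lambda)\leq N(C\lambda)$.
\end{proof}

The argument looks at only one cube at a time, so it tolerates local errors in the coefficients.

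\begin{corollary}\label{cor:approx}
Let $(A,V)$ be any pair on $\R^n$, and let $\lambda>0$. Assume that on every cube of side $\lambda^{-1/2}$ there is a semi-algebraic pair $(\tilde A,\tilde V)$ of complexity $\leq\kappa$ such that $|A-\tilde A|\leq\kappa\sqrt\lambda$ and $|V-\tilde V|\leq\kappa\lambda$. Then $N(\lambda)\leq P(C\lambda)$ and $P(\lambda)\leq N(C\lambda)$, with $C=C_\kappa$.
\end{corollary}
\begin{proof}
On any cube $Q$ of side $\leq\lambda^{-1/2}$ the energies and symbols of the two pairs satisfy
\begin{equation*}
 \tilde\sE_Q(u)\leq2\sE_Q(u)+C_\kappa\lambda\|u\|^2,\qquad\tilde\sigma\leq2\sigma+C_\kappa\lambda,
\end{equation*}
and the same holds with the roles of the pairs exchanged. In the proof of~\eqref{eq:main-P} semi-algebraicity was used twice: to pass from a low cube to a bound on $\sigma(x,\nabla S)$, and to pass from a marked cube to a test function. Both kinds of cubes have side $\leq\lambda^{-1/2}$. By the above inequalities, we may carry out these two steps for $(\tilde A,\tilde V)$ and then return to $(A,V)$.
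\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:proof}
It is convenient to argue with sequences. A \emph{low-energy sequence of rank $r$} consists of a cube $Q$, semi-algebraic pairs $(A^\nu,V^\nu)$ of $r\times r$ matrices on $Q$ with uniformly bounded complexity, and functions $u_\nu\in H^1(Q;\C^r)$ such that
\begin{equation*}
 \|u_\nu\|=1,\qquad\sup_\nu\sE_Q^\nu(u_\nu)<\infty.
\end{equation*}
No uniform bound on $A^\nu$ or $V^\nu$ is assumed.

\begin{proposition}\label{prop:sequence}
For every low-energy sequence there are a subsequence, a cube $Q'\subset Q$ and smooth real functions $S_\nu$ such that $\sigma_\nu(x,\nabla S_\nu(x))$ is bounded on $Q'$, uniformly in $\nu$.
\end{proposition}

This implies Theorem~\ref{thm:local}. Indeed, if the theorem failed for some $\kappa$ and $\Lambda$, then counterexamples on $(0,1)^n$ with $C=1,2,\ldots$ would form a low-energy sequence violating the proposition.

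From now on we omit the index $\nu$. The word ``bounded'' and the symbol $\lesssim$ refer to bounds that are uniform in $\nu$ and $x$. All semi-algebraic maps will have complexity bounded uniformly in $\nu$.

\subsection{Refinements and commutator estimates}
By~\eqref{eq:diamagnetic} the functions $|u|$ are bounded in $H^1(Q)$, and hence in $L_q(Q)$ for some $q>2$. Thus there is $\delta>0$, independent of $\nu$, such that
\begin{equation}\label{eq:equi}
 \int_E|u|^2\leq\frac12\qquad\text{whenever }\op{meas}E\leq\delta.
\end{equation}

Suppose that we are given finitely many semi-algebraic maps on $Q$, depending on $\nu$. Divide $Q$ into $m^n$ equal cubes. If $m$ is large, independently of $\nu$, then by Lemma~\ref{lem:regular} the cubes on which one of the maps is not regular have total measure $\leq\delta$. Hence all the maps are regular on some cube that carries a mass $\int|u|^2\geq\frac12m^{-n}$. Along a subsequence this cube is always the same. Restricting to it and normalizing $u$, we obtain a low-energy sequence on whose cube the given maps are regular. We call this operation a \emph{refinement}, and we keep the letter $Q$ for the new cube. It is enough to prove Proposition~\ref{prop:sequence} after finitely many refinements.

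After each refinement we use~\eqref{eq:equi} to choose $\chi\in C_c^\infty(Q)$, independent of $\nu$, such that
\begin{equation}\label{eq:chi}
 0\leq\chi\leq1,\qquad\int\chi|u|^2\geq\frac12.
\end{equation}
A first refinement allows us to assume that $A$ is $C^1$ and that $A^\circ=(A_1^\circ,\ldots,A_n^\circ)$ is regular. We set
\begin{equation}\label{eq:curvature}
 F_{jk}=[L_j,L_k]=i(\partial_jA_k-\partial_kA_j)+[A_j,A_k],\qquad K=\sup_Q|A^\circ|.
\end{equation}

\begin{lemma}\label{lem:commutator}
For any low-energy sequence as above we have the following estimates.
\begin{enumerate}
\item If the matrix function $Y$ is regular on $Q$, then
\begin{equation}\label{eq:I}
 \Big|\int\chi\ip{[A_j,Y]u}{u}\Big|\lesssim\sup_Q|Y|.
\end{equation}
\item If $F_{jk}$ is regular on $Q$, then
\begin{equation}\label{eq:II}
 \int\chi|F_{jk}u|^2\lesssim(1+K)\sup_Q|F_{jk}|.
\end{equation}
\end{enumerate}
\end{lemma}
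\begin{proof}
If $Y$ is regular, then $|\nabla(\chi Y)|\lesssim\sup|Y|$, and
\begin{equation}\label{eq:Leibniz}
 L_j(\chi Yu)=\chi YL_ju+\big(D_j(\chi Y)\big)u-\chi[A_j,Y]u.
\end{equation}
We pair this with $u$ and use $\int\ip{L_j(\chi Yu)}{u}=\int\ip{\chi Yu}{L_ju}$. Since $\|L_ju\|\lesssim1$, this gives~\eqref{eq:I}.

For the second part let $v=\chi F_{jk}u$. As $[A_l,F_{jk}]=[A_l^\circ,F_{jk}]$, formula~\eqref{eq:Leibniz} shows that $\|L_lv\|\lesssim(1+K)\sup|F_{jk}|$ for all $l$. Moreover, $v$ is in $H^1$ and has compact support, and so
\begin{equation*}
 \int\ip{F_{jk}u}{v}=\int\ip{L_ku}{L_jv}-\int\ip{L_ju}{L_kv}.
\end{equation*}
The estimate~\eqref{eq:II} now follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Splitting}
We need an elementary fact about matrices. Let $X$ be Hermitian, and let $\Pi$ be its spectral projection on a set of eigenvalues at distance $\geq g>0$ from the other ones. Writing a matrix $B$ in an eigenbasis of $X$, we see that
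\begin{equation}\label{eq:gap}
 \big|[B,\Pi]\big|\leq g^{-1}\big|[B,X]\big|.
\end{equation}
If $X^\circ\neq0$, then the extreme eigenvalues of $X$ differ by at least $r^{-1/2}|X^\circ|$. In this case we can therefore find such a projection with
\begin{equation}\label{eq:gap2}
 \Pi\neq0,I,\qquad g=r^{-3/2}|X^\circ|.
\end{equation}

\begin{lemma}\label{lem:split}
Assume that Proposition~\ref{prop:sequence} holds in all ranks $<r$. Consider a low-energy sequence of rank $r$ for which there are semi-algebraic orthogonal projections $\Pi(x)\neq0,I$ such that $[A_j,\Pi]$, $1\leq j\leq n$, and $\Pi V\Pi$ are bounded. Then Proposition~\ref{prop:sequence} holds for this sequence.
\end{lemma}
\begin{proof}
After a refinement and passing to a subsequence, the rank $s$ of $\Pi$ is independent of $x$ and $\nu$. By (S2) there are semi-algebraic unitary matrices $U(x)$ such that $U^*\Pi U$ is the projection onto $\C^s\oplus0$. We refine so that $U$ is regular. Then $\nabla U$ is bounded, and
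\begin{equation*}
 (D_j-U^*A_jU)(U^*u)=U^*L_ju+(D_jU^*)u.
\end{equation*}
Thus $(U^*AU,U^*VU)$ and $U^*u$ form a low-energy sequence, and its function $\sigma$ is the same as before. We may therefore assume that $U=I$.

Write $u=(u',u'')$ with respect to $\C^r=\C^s\oplus\C^{r-s}$, and let $(A',V')$ and $(A'',V'')$ be the diagonal blocks of $(A,V)$. The off-diagonal blocks of the $A_j$ are bounded. Hence $(D_j-A_j')u'$ and $(D_j-A_j'')u''$ are bounded in $L_2$. The block $V'$ is bounded as well, and since $V\geq0$ we have
\begin{equation*}
 \ip{V''u''}{u''}^{\frac12}\leq\ip{Vu}{u}^{\frac12}+\ip{V'u'}{u'}^{\frac12}.
\end{equation*}
It follows that $u'$ and $u''$ have bounded energy for their respective blocks.

Along a subsequence, one of the two has norm $\geq\frac12$. After normalization it defines a low-energy sequence of rank $<r$, to which Proposition~\ref{prop:sequence} applies. Testing~\eqref{eq:sigma} with vectors $w$ of the corresponding block shows that $\sigma$ exceeds the function $\sigma$ of that block by at most a bounded amount. The same functions $S$ therefore work for the original sequence.
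\end{proof}

\subsection{The induction}
We can now carry out the induction on the rank.

\begin{proof}[Proof of Proposition~\ref{prop:sequence}]
Let $r\geq1$, and assume the result in all ranks $<r$.

\smallskip
\emph{Step 1: reduction to bounded potentials.} Let $\mathscr{D}$ be the set of matrices $\rho\geq0$ of trace $1$, and put
\begin{equation*}
 \mu(x)=\min_{\rho\in\mathscr{D}}\Big\{\Tr\big(V(x)\rho\big)+\sum_j\big|[A_j(x),\rho]\big|\Big\}.
\end{equation*}
The number $|[A_j,\rho]|$ is the maximum of $\Tr(i[A_j,Y]\rho)$ over Hermitian $Y$ with $|Y|\leq1$. By von Neumann's minimax theorem, there are Hermitian matrices $Y_j(x)$ such that
\begin{equation}\label{eq:dual}
 |Y_j|\leq1,\qquad V+\sum_ji[A_j,Y_j]\geq\mu I.
\end{equation}
We choose the $Y_j(x)$ and a minimizer $\rho(x)$ semi-algebraically, and we refine so that $\mu$ and the $Y_j$ are regular. By~\eqref{eq:chi}, \eqref{eq:dual} and~\eqref{eq:I},
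\begin{equation*}
 \frac12\inf_Q\mu\leq\int\chi\ip{Vu}{u}+\sum_j\Big|\int\chi\ip{[A_j,Y_j]u}{u}\Big|\lesssim1.
\end{equation*}
In view of~\eqref{eq:harnack}, the function $\mu$ is bounded.

Let $\rho_1\geq\cdots\geq\rho_r$ be the eigenvalues of $\rho(x)$, and set $\rho_{r+1}=0$. As $\rho_1\geq1/r$, there is a smallest index $s=s(x)$ such that $\rho_s-\rho_{s+1}\geq r^{-2}$. After a refinement and passing to a subsequence, $s$ is independent of $x$ and $\nu$. Let $\Pi$ be the spectral projection of $\rho$ on $\{\rho_1,\ldots,\rho_s\}$. By~\eqref{eq:gap} we have $|[A_j,\Pi]|\leq r^2\mu$. As $\Pi\leq r^2\rho$ and $V\geq0$, we also have $\Tr(\Pi V\Pi)\leq r^2\mu$. If $s<r$, then Lemma~\ref{lem:split} concludes the proof. If $s=r$, then $\Pi=I$. We may thus assume from now on that $V$ is bounded.

\smallskip
\emph{Step 2: the case $r=1$.} Here $K=0$. Refine so that all the $F_{jk}$ are regular. By~\eqref{eq:chi} and~\eqref{eq:II} we have $\inf|F_{jk}|^2\lesssim\sup|F_{jk}|$, and so $F_{jk}$ is bounded by~\eqref{eq:harnack}. Then~\eqref{eq:Poincare} provides $S$ such that $\nabla S-A$ is bounded on the half-cube of $Q$. On this cube $\sigma(x,\nabla S)=|\nabla S-A|^2+V$ is bounded, as required.

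\smallskip
\emph{Step 3: the case $r\geq2$.} Set
\begin{equation*}
 \gamma(x)=\min\Big\{\Big(\sum_j\big|[A_j(x),X]\big|^2\Big)^{\frac12};\ X=X^*,\ \Tr X=0,\ |X|=1\Big\}.
\end{equation*}
Refine so that $\gamma$ is regular. By~\eqref{eq:harnack}, along a subsequence either $\gamma$ is bounded, or $\inf_Q\gamma\to\infty$. In the first case, we apply \eqref{eq:gap}--\eqref{eq:gap2} to a minimizer $X$ and use (S2). This gives semi-algebraic projections $\Pi\neq0,I$ such that the $[A_j,\Pi]$ are bounded. As $V$ is bounded, Lemma~\ref{lem:split} applies. It remains to show that the second case cannot occur.

Suppose that $\inf_Q\gamma\to\infty$. The linear map $X\mapsto(i[A_l,X])_{1\leq l\leq n}$, from traceless Hermitian matrices to $n$-tuples of Hermitian matrices, is bounded from below by $\gamma$. Its adjoint is therefore onto, and has a right inverse of norm $\leq1/\gamma$. For each $F=F_{jk}$ we thus obtain semi-algebraic Hermitian matrices $Y_l$ such that
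\begin{equation*}
 F^*F=\frac1r|F|^2I+\sum_li[A_l,Y_l],\qquad|Y_l|\leq\frac{|F|^2}{\gamma}.
\end{equation*}
Refine so that all the $F_{jk}$ and all these matrices $Y_l$ are regular. Using~\eqref{eq:harnack}, \eqref{eq:chi} and~\eqref{eq:I}, we get
\begin{equation*}
 \int\chi|Fu|^2\geq\Big(\frac1{8r}-\frac{C}{\inf_Q\gamma}\Big)\sup_Q|F|^2,
\end{equation*}
where $C$ is independent of $\nu$. For large $\nu$, comparison with~\eqref{eq:II} gives
\begin{equation*}
 |F_{jk}|\lesssim1+K.
\end{equation*}

We have $\gamma\leq2|A^\circ|$, and hence $K\to\infty$. Moreover, $|\nabla A^\circ|\lesssim K$, since $A^\circ$ is regular. Taking traceless parts in~\eqref{eq:curvature}, we find that
\begin{equation}\label{eq:almost-commute}
 \big|[A_j,A_k]\big|=\big|F_{jk}^\circ-i(\partial_jA_k^\circ-\partial_kA_j^\circ)\big|\lesssim K.
\end{equation}
Fix $x\in Q$. By~\eqref{eq:harnack} there is $j$ such that $|A_j^\circ(x)|\geq K/(2\sqrt n)$. Let $\Pi\neq0,I$ be the spectral projection of $A_j(x)$ provided by~\eqref{eq:gap2}. By~\eqref{eq:gap} and~\eqref{eq:almost-commute}, the commutators $[A_k(x),\Pi]$ are bounded for all $k$. As $|\Pi^\circ|^2\geq\frac12$, testing the definition of $\gamma$ with $X=\Pi^\circ/|\Pi^\circ|$ shows that $\gamma(x)$ is bounded. This contradicts $\inf_Q\gamma\to\infty$, and Proposition~\ref{prop:sequence} follows. Theorem~\ref{thm:local} is thereby proved.
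\end{proof}

\section{Discrete Spectrum and Semiclassical Estimates}\label{sec:applications}
In this last section we draw some consequences of the estimates of Section~\ref{sec:estimates}.

\subsection{Discreteness of the spectrum}
For a semi-algebraic pair on $\R^n$, let $\Omega(\lambda)$ be the union of all cubes of side $\lambda^{-1/2}$ on which $W\leq\lambda$. Each such cube meets a member of any maximal disjoint family of them, and so
\begin{equation}\label{eq:Omega}
 M(\lambda)\leq\lambda^{\frac n2}\op{meas}\Omega(\lambda)\leq3^nM(\lambda).
\end{equation}

\begin{corollary}\label{cor:growth}
Let $(A,V)$ be a semi-algebraic pair on $\R^n$.
\begin{enumerate}
\item The spectrum of $H$ is discrete if and only if $M(\lambda)<\infty$ for all $\lambda>0$.
\item In that case there are a rational number $a\geq n/2$, an integer $b\geq0$ and constants $c,C>0$, all depending on the pair, such that
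\begin{equation*}
 c\lambda^a(\log\lambda)^b\leq N(\lambda)\leq C\lambda^a(\log\lambda)^b\qquad\text{for all large }\lambda.
\end{equation*}
In particular, $(H+1)^{-1}$ is in the Schatten class of order $p$ if and only if $p>a$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first part is immediate from~\eqref{eq:main-M}. In the discrete case the sets $\Omega(\lambda)$ form an increasing semi-algebraic family with finite volumes. These volumes are positive for large $\lambda$, by~\eqref{eq:main-M} and~\eqref{eq:Omega}. By a theorem of Comte--Lion--Rolin~\cite{CLR00}, the volume in such a family is a polynomial in globally subanalytic functions of the parameter and their logarithms. Expanding these functions in Puiseux series at infinity gives $\op{meas}\Omega(\lambda)\sim c\lambda^{a'}(\log\lambda)^b$, with $a'\geq0$ rational and $b\geq0$ an integer. We conclude by~\eqref{eq:Omega} and~\eqref{eq:main-M}.
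\end{proof}

\begin{corollary}\label{cor:scalar}
Let $V\geq0$ be a Hermitian $r\times r$ polynomial matrix and let $a_1,\ldots,a_n$ be real polynomials, all of degree $\leq d$. Let $H=\sum(D_j-a_j)^2+V$ on $L_2(\R^n;\C^r)$, and $H_{\min}=\sum(D_j-a_j)^2+\lambda_{\min}(V)$ on $L_2(\R^n)$. Then
\begin{equation*}
 N(\lambda/C;H_{\min})\leq N(\lambda;H)\leq N(C\lambda;H_{\min})\qquad\forall\lambda>0,
\end{equation*}
where $C$ depends only on $n$, $r$ and $d$. In particular, $H$ has discrete spectrum if and only if $H_{\min}$ has discrete spectrum.
\end{corollary}
\begin{proof}
Both operators come from semi-algebraic pairs of bounded complexity, and for both of them $\sigma(x,\xi)=|\xi-a(x)|^2+\lambda_{\min}(V(x))$. It remains to apply~\eqref{eq:main-P} twice.
\end{proof}

\begin{remark}
For $a=0$ and real $2\times2$ potentials, the last assertion of Corollary~\ref{cor:scalar} is the theorem of Dall'Ara~\cite{Da15} quoted in the introduction.
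\end{remark}

\begin{example}
Let $n=r=2$ and $V=0$, and take $A_j=q\tau_j$, where $q$ is a real polynomial and $\tau_1,\tau_2$ are the first two Pauli matrices. Then $\sigma=(|\xi|-|q|)^2+q^2$, and the sheets are $(\pm|q|,\pm|q|)$. Hence
\begin{equation*}
 q^2\leq W\leq2q^2+2|\nabla q|.
\end{equation*}
If $q^2\leq\lambda$ on a cube of side $\lambda^{-1/2}$, then $|\nabla q|\leq C\lambda$ there, by Markov's inequality. Therefore~\eqref{eq:main-M} shows that $H$ and $-\Delta+q^2$ have the same counting function up to a bounded dilation of $\lambda$. For $q=x_1x_2$ the spectrum is discrete, and $N(\lambda)$ has order $\lambda^{3/2}\log\lambda$.
\end{example}

\subsection{Semiclassical systems with smooth coefficients}
Let $k\geq1$, and let $(A,V)$ be a pair of class $C^k$ on $\R^n$ such that
\begin{equation}\label{eq:Ck}
 |\partial^\beta A|\leq1\quad\text{and}\quad|\partial^\beta V|\leq1\qquad\text{for }|\beta|=k.
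\end{equation}
Denote by $N_h(\lambda)$ the counting function of $H_h=\sum(hD_j-A_j)^2+V$. Define $P_h(\lambda)$ like $P(\lambda)$, with $1/(2\ell)$ replaced by $h/(2\ell)$ in~\eqref{eq:Intro.box}, so that the boxes have volume $h^n$.

\begin{theorem}[Semiclassical Fefferman--Phong Principle]\label{thm:smooth}
Assume~\eqref{eq:Ck}. There is a constant $C$, depending only on $n$, $r$ and $k$, such that
\begin{equation*}
 N_h(\lambda)\leq P_h(C\lambda)\quad\text{and}\quad P_h(\lambda)\leq N_h(C\lambda)\qquad\text{for }0<h\leq1,\quad\lambda\geq h^{\frac{2k}{k+2}}.
\end{equation*}
\end{theorem}
\begin{proof}
The numbers $N_h(\lambda)$ and $P_h(\lambda)$ are equal to $N(\lambda/h^2)$ and $P(\lambda/h^2)$ for the pair $(A/h,V/h^2)$. Let $\ell=h\lambda^{-1/2}$. The condition on $\lambda$ means that $\ell^k\leq\lambda$. It implies that $\ell^k\leq\sqrt\lambda$ as well: this is clear if $\lambda\leq1$, and otherwise $\ell\leq1$.

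On a cube of side $\ell$, let $\tilde A$ and $V_0$ be the Taylor polynomials of degree $k-1$ of $A$ and $V$ at the center. They are Hermitian, and they satisfy $|A-\tilde A|\leq C_k\sqrt\lambda$ and $|V-V_0|\leq C_k\lambda$. In particular, $\tilde V=V_0+C_k\lambda I$ is non-negative on the cube. The pairs $(\tilde A/h,\tilde V/h^2)$ then verify the hypothesis of Corollary~\ref{cor:approx} at the energy $\lambda/h^2$, and the theorem follows.
\end{proof}

The exponent $2k/(k+2)$ cannot be increased.

\begin{proposition}\label{prop:sharp}
For every $k\geq1$ and $0<h\leq1$, there is a real $2\times2$ potential $V\geq0$ such that the pair $(0,V)$ satisfies~\eqref{eq:Ck}, and
\begin{equation*}
 P_h(\lambda)=\infty\quad\text{for all }\lambda>0,\qquad N_h(\lambda)=0\quad\text{for }\lambda<\tfrac1{12}h^{\frac{2k}{k+2}}.
\end{equation*}
\end{proposition}
\begin{proof}
As in the sufficient condition for discreteness of~\cite{Da15}, we exploit a rotating kernel. Define $R>0$ by $h^2R^2=(2R)^{-k}$. Then $h^2R^2\geq\frac14h^{2k/(k+2)}$. Set
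\begin{equation*}
 w=(\cos Rx_1,\sin Rx_1)^T,\qquad w^\perp=(-\sin Rx_1,\cos Rx_1)^T,\qquad V=h^2R^2ww^T.
\end{equation*}
We have $|\partial_1^kV|=2^{-1/2}$, and so~\eqref{eq:Ck} holds. As $V$ has rank one, $\sigma(x,\xi)=|\xi|^2$, and hence $P_h(\lambda)=\infty$ for all $\lambda>0$.

Write $u=fw+gw^\perp$. Dropping the derivatives in $x_2,\ldots,x_n$, we get
\begin{equation*}
 \int\ip{H_hu}{u}\geq h^2\int\big(|\partial_1f-Rg|^2+|\partial_1g+Rf|^2+R^2|f|^2\big)dx.
\end{equation*}
This form has constant coefficients. At the frequency $\xi_1=Rt$ it is given by $h^2R^2$ times a non-negative Hermitian matrix with trace $2t^2+3$ and determinant $t^4-t^2+2$. The lowest eigenvalue of that matrix is at least $(t^4-t^2+2)/(2t^2+3)\geq\frac13$. Thus $H_h\geq\frac13h^2R^2\geq\frac1{12}h^{2k/(k+2)}$.
\end{proof}

\begin{remark}
The function $N(\lambda)$ is invariant under all smooth unitary changes of frame, whereas $\sigma$ is not. In the rotating frame $(w,w^\perp)$ the above operator has constant coefficients, and there Theorem~\ref{thm:main} gives the correct order of its ground state energy. Some restriction on the frame in which the symbol is computed, such as the bound on complexity used here, is therefore necessary.
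\end{remark}

\begin{thebibliography}{99}
\bibitem{BCR98} J.~Bochnak, M.~Coste, M.-F.~Roy, \emph{Real algebraic geometry}. Springer, Berlin, 1998.
\bibitem{Br90} R.~Brummelhuis, \emph{A counterexample to the Fefferman--Phong inequality for systems}. C. R. Acad. Sci. Paris S\'er. I Math. \textbf{310} (1990), 95--98.
\bibitem{CLR00} G.~Comte, J.-M.~Lion, J.-P.~Rolin, \emph{Nature log-analytique du volume des sous-analytiques}. Illinois J. Math. \textbf{44} (2000), 884--888.
\bibitem{Da15} G.M.~Dall'Ara, \emph{Discreteness of the spectrum of Schr\"odinger operators with non-negative matrix-valued potentials}. J. Funct. Anal. \textbf{268} (2015), 3649--3679.
\bibitem{DI} B.~Davey, J.~Isralowitz, \emph{Exponential decay estimates for fundamental matrices of generalized Schr\"odinger systems}. Math. Ann. (2024).
\bibitem{vdD98} L.~van den Dries, \emph{Tame topology and o-minimal structures}. Cambridge Univ. Press, 1998.
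\bibitem{Fe83} C.~Fefferman, \emph{The uncertainty principle}. Bull. Amer. Math. Soc. \textbf{9} (1983), 129--206.
\bibitem{FP80} C.~Fefferman, D.H.~Phong, \emph{On the asymptotic eigenvalue distribution of a pseudo-differential operator}. Proc. Nat. Acad. Sci. U.S.A. \textbf{77} (1980), 5622--5625.
\bibitem{FP81} C.~Fefferman, D.H.~Phong, \emph{The uncertainty principle and sharp G{\aa}rding inequalities}. Comm. Pure Appl. Math. \textbf{34} (1981), 285--331.
\bibitem{HM88} B.~Helffer, A.~Mohamed, \emph{Caract\'erisation du spectre essentiel de l'op\'erateur de Schr\"odinger avec un champ magn\'etique}. Ann. Inst. Fourier \textbf{38} (1988), 95--112.
\bibitem{HN85} B.~Helffer, J.~Nourrigat, \emph{Hypoellipticit\'e maximale pour des op\'erateurs polyn\^omes de champs de vecteurs}. Birkh\"auser, Boston, 1985.
\bibitem{MN91} A.~Mohamed, J.~Nourrigat, \emph{Encadrement du $N(\lambda)$ pour un op\'erateur de Schr\"odinger avec un champ magn\'etique et un potentiel \'electrique}. J. Math. Pures Appl. \textbf{70} (1991), 87--99.
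\bibitem{Pa04} A.~Parmeggiani, \emph{A class of counterexamples to the Fefferman--Phong inequality for systems}. Comm. Partial Differential Equations \textbf{29} (2004), 1281--1303.
\bibitem{Sh96} Z.~Shen, \emph{Eigenvalue asymptotics and exponential decay of eigenfunctions for Schr\"odinger operators with magnetic fields}. Trans. Amer. Math. Soc. \textbf{348} (1996), 4465--4488.
\bibitem{Si83} B.~Simon, \emph{Some quantum operators with discrete spectrum but classically continuous spectrum}. Ann. Physics \textbf{146} (1983), 209--220.
\bibitem{Wa65} W.~Wasow, \emph{Asymptotic expansions for ordinary differential equations}. Interscience, New York, 1965.
\bibitem{Wo93} R.~Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic varieties}. Pacific J. Math. \textbf{159} (1993), 177--184.
\bibitem{YC04} Y.~Yomdin, G.~Comte, \emph{Tame geometry with application in smooth analysis}. Lecture Notes in Math. 1834, Springer, Berlin, 2004.
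\end{thebibliography}

\end{document}
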